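\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal stability for abelian Higgs in 2D]{Optimal quantitative stability of Yang--Mills--Higgs vortices in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
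We determine, up to a universal factor, how far a pair of degree $N$ and self-dual Yang--Mills--Higgs energy $2\pi|N|+\delta$ on the plane can be from the minimizers. Measured on the section, its covariant derivative and the curvature, the largest squared distance is comparable to $\delta+\sqrt{|N|}\min\{\delta,\sqrt\delta\}$, for every $N$ and every $\delta>0$. If the distance also measures the connection, stability holds with a constant of optimal order $1+|N|$ when $\delta\le\tau$, for any $\tau<4\pi$. The threshold $4\pi$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
A \emph{pair} $(u,A)\in W^{1,2}_{loc}(\R^2)$ consists of a complex function $u$ and a real one-form $A$. We write $\nabla_A=\nabla-iA$ and $B=\curl A$, and we always assume that the self-dual Yang--Mills--Higgs energy
\[
E(u,A)=\int_{\R^2}e(u,A),\qquad e(u,A)=|\nabla_Au|^2+B^2+\frac{(1-|u|^2)^2}{4},
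\]
is finite. A pair has an integer degree $N$, and by Bogomolny's inequality \cite{Bog} its \emph{discrepancy}
\[
\delta=\delta(u,A)=E(u,A)-2\pi|N|
\]
is nonnegative. Let $\F_N$ be the set of pairs of degree $N$ with $\delta=0$, in all gauges. Taubes \cite{Taubes,JT} showed that modulo gauge they are parametrized by their $|N|$ zeros. Throughout, $\|\cdot\|$ is the norm of $L^2(\R^2)$.

Halavati \cite[Theorem 1.1]{Hal} proved that for small $\delta$
\begin{equation}\label{eq:hal}
\inf_{(u_0,A_0)\in\F_N}\|u-u_0\|^2+\|B-B_0\|^2\le C_N\,\delta ,
\end{equation}
an estimate used in the regularity theory of \cite{DHP}. Using the gradient flow, Zhao \cite[Corollary 1.2]{Zhao} replaced $\|B-B_0\|$ by $\|A-A_0\|_{H^1}$, and also controlled $\|\nabla(u-u_0)\|$ with a constant depending on $\|A\|_{L^p}$, $2<p<\infty$. Stability in a covariant $W^{1,2}$ distance, at fixed degree, is also an ingredient in the work of Li and Orriols \cite{LO}. In \cite{Hal,Zhao} the discrepancy must lie below an unspecified threshold depending on $N$, and the dependence of $C_N$ on $N$ is not quantified. To our knowledge neither the true size of $C_N$ nor the range of validity of these estimates was known.

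Our main theorem removes the smallness assumption and gives the exact order of the distance in both $N$ and $\delta$. Put
\[
\Theta_N(\delta)=\delta+\sqrt{|N|}\,\min\{\delta,\sqrt\delta\}.
\]

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that every pair $(u,A)$ of degree $N$ and discrepancy $\delta$ satisfies
\begin{equation}\label{eq:main}
\inf_{(u_0,A_0)\in\F_N}\|u-u_0\|^2+\|\nabla_Au-\nabla_{A_0}u_0\|^2+\|B-B_0\|^2\le C\,\Theta_N(\delta).
\end{equation}
Conversely, for every $N\in\mathbb Z$ and every $\delta>0$ there is a pair of degree $N$ and discrepancy $\delta$ with $\||u|-|u_0|\|^2\ge C^{-1}\Theta_N(\delta)$ for all $(u_0,A_0)\in\F_N$.
\end{thm}

In particular \eqref{eq:hal} holds for all pairs, and its best constant is comparable to $\sqrt{1+|N|}$.

\begin{rmk*}
The energy density and the Jacobian $J$ of \eqref{eq:J} are quadratic forms in $(\nabla_Au,B,1-|u|^2)$. Moreover $\frac12\||u|^2-|u_0|^2\|\le\sqrt\delta+\|B-B_0\|$ by \eqref{eq:disc}. Hence \eqref{eq:main} gives $\|J-J_0\|_{L^1}+\|e-e_0\|_{L^1}\le C\sqrt{E\,\Theta_N(\delta)}$ for some minimizer, without the structural hypotheses of \cite[Theorem 1.3]{Hal}.
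\end{rmk*}

\subsection{Results on the connection}
The distances in \eqref{eq:hal} and \eqref{eq:main} do not measure $A-A_0$. Once they do, the constant has a different order and a bound on $\delta$ becomes necessary. The right bound is $4\pi$, the energy of a vortex and an antivortex far apart. We write $\|\phi\|_{H^1_A}^2=\|\phi\|^2+\|\nabla_A\phi\|^2$.

\begin{thm}\label{thm:conn}
Let $N\in\mathbb Z$.
\begin{enumerate}
\item[(i)] For every $\tau<4\pi$ there is $C_\tau$, independent of $N$, such that every pair of degree $N$ with $\delta\le\tau$ satisfies
\[
\inf_{(u_0,A_0)\in\F_N}\|u-u_0\|_{H^1_A}^2+\|A-A_0\|_{H^1}^2\le C_\tau(1+|N|)\,\delta .
\]
\item[(ii)] For every $\delta\in(0,4\pi)$ there is a pair of degree $N$ and discrepancy $\delta$ for which this infimum is at least $c(1+|N|)\delta$, with $c>0$ universal.
\item[(iii)] The quantity $\inf_{\F_N}\|A-A_0\|$ is unbounded on pairs of degree $N$ with $\delta<4\pi$.
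\end{enumerate}
\end{thm}

Since $\|A\phi\|\le C_p\|A\|_{L^p}\|\phi\|_{H^1_A}$ for $p>2$, part (i) also yields Zhao's bound on $\nabla(u-u_0)$. In Section~\ref{sec:open} we answer both questions in the open problem of \cite{Hal}. We do not treat compact surfaces.

\subsection{Outline of the proof}\mbox{}

\fbox{\textbf{Step 1.}} In Section~\ref{sec:small} we assume that $\delta$ is below a universal constant. We construct a right inverse of the linearized vortex equations of norm $O((1+|N|)^{1/4})$. The cancellation of cross terms that we use is classical at exact solutions \cite{Wei,Stuart}. The new point is the power of $N$, which comes from an $L^1$ bound for the Cauchy transform. Ekeland's principle \cite{Eke} then produces a nearby minimizer. It takes the place of the selection principle of \cite{CL,Hal}.

\fbox{\textbf{Step 2.}} For large $\delta$ the pair may contain antivortices, which no small perturbation removes. In Section~\ref{sec:large} we multiply $u$ by $O(\delta)$ explicit vortices, placed where the discrepancy concentrates. This makes a $\db$-problem coercive, and we solve it by H\"ormander's $L^2$ method \cite{Hor} and a fixed point argument. The resulting section has finitely many zeros, all positive. We compare it with a minimizer vanishing at $N$ of them, using a truncated test function as in the $L^1$ theory of semilinear equations \cite{BS}.

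\fbox{\textbf{Step 3.}} In Section~\ref{sec:conn} we show that if $\delta\le\tau<4\pi$, the discarded zeros can be chosen within distance $C_\tau(1+|N|)$ of the inserted vortices. This controls the connection.

\fbox{\textbf{Step 4.}} In Section~\ref{sec:sharp} we dilate the radial $N$-vortex. Its core is a disc of radius about $2\sqrt{|N|}$ (see \cite{HLM} for its asymptotic description), and the factor $\sqrt{|N|}$ in $\Theta_N$ reflects the perimeter of this disc.

\section{The vortex equations}

Replacing $(u,A)$ by $(\bar u,-A)$, we assume $N\ge0$ from now on. Constants $C,c>0$ are universal unless they carry a subscript. Discs are denoted by $D_t(p)$, and $Q$ ranges over the unit squares of the integer lattice. We fix cutoffs $\chi_R(x)=\chi_1(x/R)$, where $\chi_1\in C_c^\infty(D_2;[0,1])$ equals $1$ on $D_1$.

\subsection{The degree and the discrepancy}
We identify $A$ with $A_1+iA_2$ and put
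\[
\de=\de_1-i\de_2,\qquad \db=\de_1+i\de_2,\qquad \de_A=\de-i\bar A,\qquad \db_A=\db-iA .
\]
Then $\de A=\dv A+iB$, and the formal adjoint of $\db_A$ is $-\de_A$. With $j=\im(\bar u\nabla_Au)$, the Jacobian is
\begin{equation}\label{eq:J}
J=2\im\big(\overline{\nabla_{A,1}u}\,\nabla_{A,2}u\big)+(1-|u|^2)B=B+\curl j .
\end{equation}
Clearly $|J|\le e$. The degree is $N=\frac1{2\pi}\int J$, and it is an integer \cite[Lemma 2.3]{CJ}. Since $|j|\le(1+|1-|u|^2|)|\nabla_Au|\in L^2+L^1$, we have
\begin{equation}\label{eq:flux}
2\pi N=\lim_{R\to\infty}\int\chi_RB .
\end{equation}
So the degree depends only on $A$, and does not change if an $L^2$ form is added to $A$. Completing squares gives $e=|\db_Au|^2+f^2+J$, where $f=B-\frac12(1-|u|^2)$. Together with $-J\le e$ this yields
\begin{equation}\label{eq:disc}
\delta=\|\db_Au\|^2+\|f\|^2,\qquad J\ge-\tfrac12\big(|\db_Au|^2+f^2\big).
\end{equation}

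The \emph{vortex equations} are $\db_Au=0$, $f=0$. We use Taubes' theorem \cite{Taubes}, \cite[Chapter III]{JT} in the following form. For every monic polynomial $P(z)$ of degree $N$ there is a smooth $(u_0,A_0)\in\F_N$, unique up to gauge, such that $u_0/P$ is smooth and nowhere zero. Every element of $\F_N$ is gauge equivalent to one of these. Moreover $|u_0|\le1$, strictly if $N\ge1$, and $|u_0|\to1$ at infinity. Thus $0\le B_0\le\frac12$, and by \eqref{eq:flux}
\begin{equation}\label{eq:area}
\int(1-|u_0|^2)=4\pi N .
\end{equation}

\subsection{Estimates on pairs of finite energy}
Let $H^1_A=\{\phi\in L^2:\nabla_A\phi\in L^2\}$. Test functions are dense in $H^1_A$, and $|\nabla|\phi||\le|\nabla_A\phi|$ \cite[Theorems 7.21 and 7.22]{LL}. Hence
\begin{equation}\label{eq:GN}
\|\phi\|_{L^4}^2\le C\|\phi\|\,\|\nabla_A\phi\|,\qquad
\|\phi\|_{L^4(Q)}^2\le C\|\phi\|_{L^2(Q)}\|\phi\|_{H^1_A(Q)} .
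\end{equation}

\begin{lemma}\label{lem:boch}
Let $A\in W^{1,2}_{loc}$ with $B\in L^2$. For $\phi\in H^1_A$,
\begin{equation}\label{eq:boch}
\|\nabla_A\phi\|^2=\|\db_A\phi\|^2+\int B|\phi|^2=\|\de_A\phi\|^2-\int B|\phi|^2 .
\end{equation}
If $\phi\in L^2$ and $\db_A\phi\in L^2$, then $\phi\in H^1_A$.
\end{lemma}
\begin{proof}
Integrate by parts for test functions and use density. For the last claim, solve $\db\zeta=iA$ on a disc with $\zeta\in W^{1,4}$. Then $\db(e^{-\zeta}\phi)\in L^2$ there, so $\phi\in H^1_{loc}$. Now \eqref{eq:boch} and \eqref{eq:GN} bound $\|\nabla_A(\chi_R\phi)\|$ uniformly for $R\ge1$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\tilde u=u/\max\{1,|u|\}$ and $m=(|u|-1)_+$. Then $(\tilde u,A)$ has degree $N$ and discrepancy at most $\delta$. Moreover $\|u-\tilde u\|_{H^1_A}^2\le\delta$ and $\|m\|_{H^1}^2\le\delta$.
\end{lemma}
\begin{proof}
The degree is unchanged by \eqref{eq:flux}, and the energy does not increase. The Jacobian of $(\tilde u,A)$ is $J\one_{\{|u|\le1\}}$, so $\int_{\{|u|>1\}}J=0$. Therefore $\int_{\{|u|>1\}}e\le\delta$. Finally, on $\{|u|>1\}$ we have $|u-\tilde u|=m\le\frac12(|u|^2-1)$ and $|\nabla m|\le|\nabla_A(u-\tilde u)|\le|\nabla_Au|$.
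\end{proof}

The next lemma is a relative of the weighted Hardy inequality used in \cite{Hal}.

\begin{lemma}\label{lem:cacc}
If $|u|\le1$ and $T\in H^1(\R^2;[-1,1])$, then
\[
\|T\nabla_Au\|^2\le C\big(\delta+\|\nabla T\|^2+\|Tu\|^2\big).
\]
\end{lemma}
\begin{proof}
Since $B\le\frac12+|f|$, \eqref{eq:boch} gives $\|\nabla_A(Tu)\|^2\le2\delta+2\|\nabla T\|^2+\frac12\|Tu\|^2+\sqrt\delta\,\|Tu\|$.
\end{proof}

\section{Stability for small discrepancy}\label{sec:small}

In this section $s=(1+N)^{-1/4}$. For two pairs we set
\[
\varrho\big((u,A),(u',A')\big)=\|u-u'\|+\|\nabla_Au-\nabla_{A'}u'\|+\|\nabla(A-A')\|+s\|A-A'\| .
\]

\begin{thm}\label{thm:small}
There is a universal $\delta_0\in(0,1)$ such that every pair of degree $N$ with $\delta\le\delta_0$ is within $\varrho$-distance $Cs^{-1}\sqrt\delta$ of an element of $\F_N$.
\end{thm}

\subsection{The linearized equations}
\begin{proposition}\label{prop:lin}
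Let $(v,A)$ have degree $N$ and discrepancy $\delta\le\delta_0$, with $\delta_0$ small and universal. For all complex $\psi_0,g_0\in L^2$ there are $\phi\in H^1_A$ and $\beta\in H^1(\R^2;\C)$ with
\begin{equation}\label{eq:lin}
\db_A\phi+v\beta=\psi_0,\qquad \de\beta+\bar v\phi=g_0,
\end{equation}
and
\[
\|\phi\|_{H^1_A}+\|v\beta\|+\|\nabla\beta\|+s\|\beta\|\le Cs^{-1}G,\qquad G=\|\psi_0\|+\|g_0\| .
\]
\end{proposition}

\begin{proof}
\fbox{\textit{Step 1.}} We estimate the adjoint. Let $w=s+\min\{|v|,1\}\le2$. For $\psi,g\in C_c^\infty(\R^2;\C)$ define
\begin{gather*}
Z_1=vg-\de_A\psi,\qquad Z_2=w^{-1}(\bar v\psi-\db g),\qquad Z^2=\|Z_1\|^2+\|Z_2\|^2,\\
X^2=\|\psi\|_{H^1_A}^2+\|vg\|^2+\|\nabla g\|^2,\qquad I=\int|g||\db g| .
\end{gather*}
Expanding the squares and integrating one cross term by parts, we get
\[
\|Z_1\|^2+\|wZ_2\|^2=\|\de_A\psi\|^2+\|v\psi\|^2+\|vg\|^2+\|\nabla g\|^2+2\re\int\bar\psi\,g\,\db_Av .
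\]
We have $B+|v|^2\ge\frac12+f$. So for small $\delta_0$, \eqref{eq:boch} and \eqref{eq:GN} give
\begin{equation}\label{eq:X}
\tfrac14X^2\le4Z^2+2\int|\psi||g||\db_Av| .
\end{equation}

By Cauchy's formula, $g^2=\frac1{2\pi z}*(2g\,\db g)$. For any measurable set $S$ we have $\int_S|x-y|^{-1}dx\le2\sqrt{\pi|S|}$, and therefore
\begin{equation}\label{eq:cauchy}
\int_S|g|^2\le2|S|^{1/2}I .
\end{equation}
The set $S=\{|v|<\frac12\}$ has measure at most $CE(v,A)\le Cs^{-4}$. Hence
\begin{equation}\label{eq:g}
s^2\|g\|^2\le4\|vg\|^2+CI ,
\end{equation}
and so $\|wg\|\le C(X+\sqrt I)$. Since $\db g=\bar v\psi-wZ_2$,
\[
I\le\|vg\|\|\psi\|+\|wg\|\|Z_2\|\le X^2+C(X+\sqrt I)Z .
\]
Thus $I\le C(X^2+Z^2)$. Now \eqref{eq:cauchy} with $S=Q$ shows that $\|g\|_{L^4(Q)}\le C(X+Z)$ for every $Q$. Consequently
\[
\int|\psi||g||\db_Av|\le C(X+Z)\sum_Q\|\db_Av\|_{L^2(Q)}\|\psi\|_{H^1_A(Q)}\le C\sqrt\delta\,(X+Z)X .
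\]
For small $\delta_0$, \eqref{eq:X} gives $X\le CZ$. With \eqref{eq:g} we obtain $\|\psi\|+s\|g\|\le CZ$.

\fbox{\textit{Step 2.}} By Step 1, the linear functional $(Z_1,Z_2)\mapsto\int\psi\bar\psi_0+g\bar g_0$ is well defined on a subspace of $L^2\times L^2$, with norm at most $Cs^{-1}G$. Represent it by an element $(\phi,w\beta)$ of $L^2\times L^2$. Then \eqref{eq:lin} holds in distributions, and
\begin{equation}\label{eq:L2}
\|\phi\|+\|w\beta\|\le Cs^{-1}G .
\end{equation}
Let $m=(|v|-1)_+\in H^1$. Since $\beta\in L^2$ and $\de\beta\in L^2+L^{4/3}$, we have $\beta\in H^1+W^{1,4/3}\subset L^4$. Thus $v\beta\in L^2$, and $\phi\in H^1_A\subset L^4$ by Lemma~\ref{lem:boch}. Then $\bar v\phi\in L^2$, so $\beta\in H^1$.

\fbox{\textit{Step 3.}} Let $M=\|\phi\|_{H^1_A}+\|\nabla\beta\|$. By Lemma~\ref{lem:trunc}, $\|m\phi\|\le C\sqrt\delta M$. Since $\nabla m=0$ a.e.\ on $\{w<1\}$, the Sobolev inequality gives
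\[
\|m\beta\|\le C\|\nabla(m|\beta|)\|_{L^1}\le C\sqrt\delta\,(\|w\beta\|+M).
\]
Finally, $\|v\beta\|\le\|w\beta\|+\|m\beta\|$, and by \eqref{eq:lin} and \eqref{eq:boch}
\begin{align*}
\|\nabla\beta\|&=\|\de\beta\|\le G+\|\phi\|+\|m\phi\|,\\
\|\nabla_A\phi\|^2&\le(G+\|v\beta\|)^2+\tfrac12\|\phi\|^2+C\sqrt\delta M^2 .
\end{align*}
With \eqref{eq:L2} this gives $M\le Cs^{-1}G+C\delta^{1/4}M$. The proposition follows for small $\delta_0$.
\end{proof}

\subsection{Selecting a minimizer}
\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\mathcal X=\{(u+\phi,A+a):\phi\in H^1_A,\ a\in H^1\}$. Its elements are pairs of degree $N$, by \eqref{eq:flux}, and $H^1_{A+a}=H^1_A$ for $a\in H^1$. For $(v,A+a),(v',A+a')\in\mathcal X$,
\[
\nabla_A(v-v')=\nabla_{A+a}v-\nabla_{A+a'}v'+i(a-a')v+ia'(v-v').
\]
On a $\varrho$-bounded set, $a'$ and $(|v|-1)_+$ are bounded in $H^1$. By \eqref{eq:GN} and Young's inequality, $\varrho$ is therefore equivalent on such a set to the distance of $H^1_A\times H^1$. Hence $(\mathcal X,\varrho)$ is complete and $\sqrt{\delta(\cdot)}$ is continuous on it.

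Given $\kappa>0$, Ekeland's principle \cite{Eke} provides $p=(v,A')\in\mathcal X$ with
\begin{gather}
\sqrt{\delta(p)}+\kappa\,\varrho(p,(u,A))\le\sqrt{\delta(u,A)},\label{eq:ek1}\\
\sqrt{\delta(q)}\ge\sqrt{\delta(p)}-\kappa\,\varrho(p,q)\quad\text{for all }q\in\mathcal X.\label{eq:ek2}
\end{gather}
In particular $\delta(p)\le\delta_0$. Apply Proposition~\ref{prop:lin} at $p$ with $\psi_0=-\db_{A'}v$ and $g_0=-f(p)$, and let $p_t=(v+t\phi,A'+it\beta)$. Since $\curl(i\beta)=\re\de\beta$,
\[
\db_{A'+it\beta}(v+t\phi)=(1-t)\db_{A'}v+t^2\beta\phi,\qquad f(p_t)=(1-t)f(p)+\tfrac12t^2|\phi|^2 .
\]
As $t\downarrow0$ we therefore have
\[
\sqrt{\delta(p_t)}\le(1-t)\sqrt{\delta(p)}+O(t^2),\qquad \varrho(p,p_t)\le C_1s^{-1}t\sqrt{\delta(p)}+O(t^2),
\]
with $C_1$ universal. For $\kappa=s/(2C_1)$, \eqref{eq:ek2} forces $\delta(p)=0$, and \eqref{eq:ek1} is the required bound.
\end{proof}

\section{Inserting vortices and the proof of stability}\label{sec:large}

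For two pairs define the pseudo-distance
\[
\dd\big((u,A),(u',A')\big)=\inf_\gamma\big(\|u-\gamma u'\|^2+\|\nabla_Au-\gamma\nabla_{A'}u'\|^2\big)^{1/2},
\]
where $\gamma:\R^2\to S^1$ is measurable. The infimum is the same over $\gamma=e^{i\xi}$ with $\xi$ smooth, that is, over gauge transformations of $(u',A')$. Indeed, on the $n$-th square $Q$ we can approximate a bounded argument of $\gamma$ almost everywhere by functions in $C_c^\infty(\operatorname{int}Q)$. By dominated convergence the error on that square can be made smaller than $2^{-n}\epsilon$.

\begin{thm}\label{thm:large}
If $(u,A)$ has degree $N$ and $|u|\le1$, then some $(u_0,A_0)\in\F_N$ satisfies $\dd((u,A),(u_0,A_0))^2\le C(\delta+\sqrt{N\delta})$.
\end{thm}

\subsection{Model vortices}
For $p\in\C$ write $z-p=te^{i\theta}$ and $t_*=\min\{t,2\}$. Put
\[
\sigma_p=\frac{t_*}{2}\,e^{(4-t_*^2)/8}\,e^{i\theta},\qquad \alpha_p=\frac{t_*^2}{4}\,d\theta .
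\]
These are Lipschitz, with $\db_{\alpha_p}\sigma_p=0$, $\curl\alpha_p=\frac12\one_{D_2(p)}$ and $|\sigma_p|\le1$. On the unit square centered at $p$ we have $|\sigma_p|^2\le\frac12$. Given centers $p_1,\dots,p_K$, repetitions allowed, let
\[
\sigma=\prod_i\sigma_{p_i},\qquad\alpha=\sum_i\alpha_{p_i},\qquad b=\curl\alpha,\qquad\Omega=\bigcup_iD_2(p_i).
\]
Outside $\Omega$ we have $|\sigma|=1$ and $\nabla_\alpha\sigma=0$. Integrating \eqref{eq:J} for $(\sigma,\alpha)$ gives
\begin{equation}\label{eq:model}
\|\nabla_\alpha\sigma\|^2=\int b|\sigma|^2\le\int b=2\pi K,\qquad|\Omega|\le4\pi K .
\end{equation}

\begin{lemma}\label{lem:insert}
If $|u|\le1$, then $\dd((u,A),(\sigma u,A+\alpha))^2\le C(K+\delta)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cacc} with $T=(1-\operatorname{dist}(\cdot,\Omega))_+$ gives $\int_\Omega|\nabla_Au|^2\le C(K+\delta)$. Take $\gamma=\bar\sigma/|\sigma|$, and use $\nabla_{A+\alpha}(\sigma u)=\sigma\nabla_Au+u\nabla_\alpha\sigma$ and \eqref{eq:model}.
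\end{proof}

\subsection{A nearby holomorphic pair}
Fix a pair with $|u|\le1$. Let $\eta\in(0,1)$ be a small universal constant, chosen in the next proof. At the center $x_Q$ of each square $Q$ we place
\[
k_Q=\lfloor\delta_Q/\eta\rfloor\ \text{ model vortices},\qquad\text{where }\ \delta_Q=\int_Q|\db_Au|^2+f^2 .
\]
Their total number satisfies $K\le\delta/\eta$. Set $u'=\sigma u$, $A'=A+\alpha$, $B'=B+b$ and $F=\db_{A'}u'=\sigma\db_Au$. Then $\|F\|^2\le\delta$, and on every $Q$
\begin{equation}\label{eq:gain}
\int_Q|F|^2\le2^{-k_Q}(k_Q+1)\eta\le\eta,\qquad B'+\tfrac12|u'|^2\ge f+\frac{k_Q+1}{4}.
\end{equation}
For the second inequality, note that $B'+\frac12|u'|^2$ equals $f+\frac12$ outside $\Omega$, where $k_Q=0$. In $\Omega\cap Q$ it is at least $f+b\ge f+\frac12\max\{1,k_Q\}$.

\begin{proposition}\label{prop:hol}
There are $\phi\in H^1_{A'}$ and $a\in L^2\cap L^4$ such that $v=u'+\phi$ satisfies
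\[
\db_{A'}v=av,\qquad\|\phi\|_{H^1_{A'}}^2+\|a\|^2\le C\delta .
\]
Moreover $|v|\to1$ at infinity, and $v=e^\zeta P$ with $\zeta\in W^{1,4}_{loc}$ and $P$ a monic polynomial of degree $N+K$.
\end{proposition}

\begin{proof}
\fbox{\textit{Step 1.}} Constants in this step do not depend on $\eta$. Let $\mathcal K$ be the closed convex set of $\phi\in L^2$ with $\|\phi\|_{L^2(Q)}\le\eta^{1/4}$ for all $Q$. For $\phi\in\mathcal K$ put $W=\min\{|u'+\phi|^2,1\}$. As $|u'|\le\sqrt W+\min\{|\phi|,1\}$, we have $W\ge\frac12|u'|^2-|\phi|$. Also $\||f|+|\phi|\|_{L^2(Q)}\le2\eta^{1/4}\sqrt{k_Q+1}$. So by \eqref{eq:GN}, for $\psi\in H^1_{A'}$,
\[
\int_Q(|f|+|\phi|)|\psi|^2\le C\eta^{1/4}\int_Q|\nabla_{A'}\psi|^2+(k_Q+1)|\psi|^2 .
\]
For small $\eta$, \eqref{eq:boch} and \eqref{eq:gain} now give
\begin{equation}\label{eq:coer}
\|\de_{A'}\psi\|^2+\int W|\psi|^2\ge\tfrac18\|\psi\|_{H^1_{A'}}^2 .
\end{equation}
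By the Lax--Milgram lemma there is a unique $\psi\in H^1_{A'}$ with
\[
-\db_{A'}\de_{A'}\psi+W\psi=F,\qquad\|\psi\|_{H^1_{A'}}\le8\sqrt\delta .
\]
Define $\Phi=\Phi(\phi)=\de_{A'}\psi$, so that $\db_{A'}(u'+\Phi)=W\psi$.

Test the equation with $\omega^2\psi$, where $\omega=e^{-|x-x_Q|/4}$. Taking real parts,
\[
\|\de_{A'}(\omega\psi)\|^2+\int W|\omega\psi|^2\le\tfrac1{16}\|\omega\psi\|^2+\|\omega F\|\|\omega\psi\| .
\]
By \eqref{eq:coer}, $\|\omega\psi\|_{H^1_{A'}}\le16\|\omega F\|$, and therefore
\begin{equation}\label{eq:agmon}
\int_Q|\Phi|^2\le C\int e^{-|x-x_Q|/2}|F|^2\le C\eta .
\end{equation}
We fix $\eta$ so small that this implies $\Phi(\mathcal K)\subset\mathcal K$.

\fbox{\textit{Step 2.}} We have $\|\Phi\|^2+\|\db_{A'}\Phi\|^2\le C\delta$, so $\Phi\in H^1_{A'}$ by Lemma~\ref{lem:boch}. Since $\Phi\in\mathcal K$,
\[
\int b|\Phi|^2\le CK\le C\delta,\qquad\int|f||\Phi|^2\le C\sum_Q\sqrt{\delta_Q}\,\|\Phi\|_{H^1_{A'}(Q)}\le C\sqrt\delta\,\|\Phi\|_{H^1_{A'}} .
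\]
As $B'\le\frac12+|f|+b$, \eqref{eq:boch} gives $\|\Phi\|_{H^1_{A'}}^2\le C\delta$. The middle term of \eqref{eq:agmon} is summable in $Q$ and independent of $\phi$. By Rellich's theorem, $\Phi(\mathcal K)$ is therefore precompact in $L^2$.

The map $\Phi$ is continuous. Indeed, for $\phi_1,\phi_2\in\mathcal K$ we have $\|W_1-W_2\|\le2\|\phi_1-\phi_2\|$, while \eqref{eq:coer} and \eqref{eq:GN} give $\|\psi_1-\psi_2\|_{H^1_{A'}}\le C\sqrt\delta\,\|W_1-W_2\|$. Schauder's theorem provides a fixed point $\phi$. Put $a=W\psi/v$, with $a=0$ where $v=0$. Then $\db_{A'}v=av$ and $|a|\le|\psi|$.

\fbox{\textit{Step 3.}} We have $\db v=(iA'+a)v$ with coefficient in $L^4_{loc}$. Solving $\db\zeta=iA'+a$ on discs, we see that locally $v$ is $e^\zeta$ times a holomorphic function, with $\zeta\in W^{1,4}$. On each $D_2(x)$ there is a gauge in which $\|A'\|_{L^4(D_2(x))}\le C\|B'\|$, and $\|v\|_{L^2(D_2(x))}$ is bounded independently of $x$. So this representation shows that $|v|$ is uniformly continuous on $\R^2$. Since $1-|v|\in L^2$, it follows that $|v|\to1$ at infinity.

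Hence $v$ has finitely many zeros, and globally $v=e^\zeta P$ with $\db\zeta=iA'+a$. Applying $\re\de$ gives
\[
\Delta\log|v|=\Delta\log|P|-B'+\dv a .
\]
Test with $\chi_R$ and let $R\to\infty$. As $a$ and $\log|v|$ are square integrable near infinity, \eqref{eq:flux} and \eqref{eq:model} give $\deg P=N+K$.
\end{proof}

\subsection{Comparison with a minimizer}\label{sec:compare}
Choose any $K$ of the zeros of $P$, counted with multiplicity, and call them $q_1,\dots,q_K$. Let $\tilde\sigma,\tilde\alpha,\tilde b,\tilde\Omega$ be the model data with these centers. Let $(u_0,A_0)$ be the smooth minimizer vanishing at the other $N$ zeros, and put $u_0'=\tilde\sigma u_0$ and $A_0'=A_0+\tilde\alpha$. Then
\[
v=e^{h+i\xi}u_0'\quad\text{with real }h,\xi\in W^{1,4}_{loc}.
\]
Write $r=|v|$ and $r_1=|u_0'|$, so $r=e^hr_1$. Both tend to $1$ at infinity and $1-r,1-r_1\in H^1$. Hence $h\in H^1(\R^2)$.

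From $\db_{A'}v=av$ and $\db_{A_0'}u_0'=0$ we get $\db(h+i\xi)=i(A'-A_0')+a$. This has two consequences. First,
\begin{equation}\label{eq:conn}
|A'-A_0'-\nabla\xi|\le|\nabla h|+|a| .
\end{equation}
Second, applying $\re\de$ and using $B-B_0=f-\frac12(|u|^2-|u_0|^2)$,
\begin{equation}\label{eq:h}
-\Delta h+\tfrac12(r^2-r_1^2)=G_1+G_2-\dv a,
\end{equation}
where
\[
G_1=b-\tilde b+\tfrac12\big(|u'|^2-|u|^2+|u_0|^2-|u_0'|^2+|\phi|^2\big),\qquad G_2=f+\re(\bar u'\phi).
\]
Both functions lie in $L^2$. By \eqref{eq:model} and Proposition~\ref{prop:hol}, $\|G_1\|_{L^1}+\|G_2\|^2\le C\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $T=\max\{-1,\min\{h,1\}\}$, $r_*=\max\{r,r_1\}$ and $Y=\|\nabla T\|^2+\|r_*T\|^2$. Pointwise,
\[
(r^2-r_1^2)T=r_*^2(1-e^{-2|h|})|T|\ge\tfrac12r_*^2T^2,\qquad|r-r_1|\le r_*|T| .
\]
By \eqref{eq:area} and \eqref{eq:model}, $\|T\|^2\le\|r_1T\|^2+\int(1-r_1^2)\le Y+4\pi(N+K)$. Testing \eqref{eq:h} with $T$, we find
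\[
\tfrac14Y\le C\delta+C\sqrt\delta\,\big(\sqrt Y+\sqrt{N+\delta}\big),\qquad\text{so}\qquad Y\le C(\delta+\sqrt{N\delta}).
\]

We have $|v-e^{i\xi}u_0'|=|r-r_1|\le r_*|T|$. For the derivatives,
\[
\nabla_{A'}v=e^{h+i\xi}\nabla_{A_0'}u_0'+v\big(\nabla h+i(\nabla\xi+A_0'-A')\big).
\]
Use this identity and \eqref{eq:conn} where $|h|<1$, noting that $r\le3$ there. Where $|h|\ge1$ use the triangle inequality. This gives
\[
|\nabla_{A'}v-e^{i\xi}\nabla_{A_0'}u_0'|\le C\big(|T||\nabla_{A'}v|+|T||\nabla_{A_0'}u_0'|+|\nabla T|+|a|\big).
\]
Now
\[
|\nabla_{A'}v|\le|\nabla_Au|+|\nabla_\alpha\sigma|+|\nabla_{A'}\phi|,\qquad|\nabla_{A_0'}u_0'|\le|\nabla_{A_0}u_0|+|\nabla_{\tilde\alpha}\tilde\sigma| .
\]
Also $|u|\le r+|\phi|+\one_\Omega$ and $|u_0|\le r_1+\one_{\tilde\Omega}$. So Lemma~\ref{lem:cacc}, applied to $(u,A)$ and to $(u_0,A_0)$, shows that
\[
\dd\big((v,A'),(u_0',A_0')\big)^2\le C(Y+\delta).
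\]
Each of the other links in the chain $(u,A)$, $(u',A')$, $(v,A')$, $(u_0',A_0')$, $(u_0,A_0)$ has $\dd$-length at most $C\sqrt\delta$, by Lemma~\ref{lem:insert} and Proposition~\ref{prop:hol}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
If $\delta\le\delta_0$, Theorem~\ref{thm:small} bounds the left side by $C\sqrt{1+N}\,\delta\le C\Theta_N(\delta)$. If $\delta>\delta_0$, then $\delta+\sqrt{N\delta}\le C\Theta_N(\delta)$, so it suffices to prove the bound $C(\delta+\sqrt{N\delta})$ for all pairs. By Lemma~\ref{lem:trunc} we may assume $|u|\le1$. Theorem~\ref{thm:large} then controls the first two terms, and $|B-B_0|\le|f|+|u-u_0|$ controls the third.
\end{proof}

\section{Stability of the connection}\label{sec:conn}

\begin{proof}[Proof of Theorem~\ref{thm:conn}(i)]
For $\delta\le\delta_0$ the claim follows from Theorem~\ref{thm:small}, because
\begin{equation}\label{eq:cov}
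\|\nabla_A(u-u_0)\|\le\|\nabla_Au-\nabla_{A_0}u_0\|+\|A-A_0\| .
\end{equation}
It therefore suffices to bound the infimum by $C_\tau(1+N)$ for all pairs with $\delta\le\tau$. By Lemma~\ref{lem:trunc} we may assume $|u|\le1$. We use the construction of Section~\ref{sec:large}. Now $K\le4\pi/\eta\le C$.

\fbox{\textit{Step 1.}} We claim that the zeros $q_i$ can be chosen with $|p_i-q_i|\le C_\tau(1+N)$.

The function $\mathcal E=e(u,A)+|\phi|^2+|\nabla_{A'}\phi|^2$ has integral at most $C(1+N)$. Let $\epsilon\in(0,\frac12)$, to be chosen in terms of $\tau$, and let $L=(1+N)/\epsilon$. There are $\ell\in[L,5^KL]$ and points $y_k$ such that the discs $D_\ell(y_k)$ cover $\Omega$ and the discs $D_{2\ell}(y_k)$ are disjoint. To see this, start from the centers $p_i$ and $\ell=L$. Whenever two doubled discs meet, delete one of them and multiply $\ell$ by $5$.

For each $k$ choose $t\in(\ell,2\ell)$ such that $\Gamma=\de D_t(y_k)$ satisfies $\int_\Gamma\mathcal E\le C\epsilon$. We also require that the restrictions to $\Gamma$ be Sobolev functions and that Stokes' formula for \eqref{eq:J} hold, which is true for almost every $t$. On $\Gamma$ we have $|\sigma|=1$, and $|1-|u||+|\phi|\le C\sqrt\epsilon$ by the one-dimensional Sobolev inequality.

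Let $n$ be the winding number of $u$ on $\Gamma$, and $K_k$ the number of centers $p_i$ inside $\Gamma$. For small $\epsilon$, $v=\sigma u+\phi$ has winding number $n+K_k$, so it has $n+K_k$ zeros inside $\Gamma$. On $\Gamma$ we have $A+j=d\arg u+(1-|u|^{-2})j$. Hence by \eqref{eq:disc}
\[
-\frac\tau2\le\int_{D_t(y_k)}J=2\pi n+\int_\Gamma(1-|u|^{-2})j\le2\pi n+C\epsilon .
\]
Since $\tau<4\pi$, we get $n\ge0$ for small $\epsilon$. So each disc contains at least as many zeros as centers, and we can achieve $|p_i-q_i|\le4\ell$. We use this choice in Section~\ref{sec:compare}.

\fbox{\textit{Step 2.}} We claim that $\|\nabla h\|^2\le C(1+N)$.

We have $\|G_1\|+\|G_2\|+\|a\|\le C$ and $\|1-r\|^2+\|1-r_1\|^2\le C(1+N)$. So $S=\{\min\{r,r_1\}<\frac12\}$ has measure at most $C(1+N)$. Let $Y=\|\nabla h\|^2+\int_{S^c}h^2$. By \eqref{eq:GN}, $\int_Sh^2\le C|S|^{1/2}\|h\|\|\nabla h\|$, whence $\|h\|^2\le C(1+N)Y$. Moreover $(r^2-r_1^2)h\ge2\min\{r,r_1\}^2h^2$. Testing \eqref{eq:h} with $h$ gives
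\[
\tfrac14Y\le C(\|h\|+\|\nabla h\|)\le C\sqrt{(1+N)Y},
\]
which proves the claim.

\fbox{\textit{Step 3.}} We claim that there is a smooth function $\xi'$ with
\begin{equation}\label{eq:move}
\|\sigma-e^{i\xi'}\tilde\sigma\|^2+\|\alpha-\tilde\alpha-\nabla\xi'\|^2\le C_\tau(1+N).
\end{equation}
If $|p-q|\le1$, let $\xi_{pq}$ be the principal argument of $(z-p)/(z-q)$, multiplied by a fixed cutoff that vanishes on $D_2(p)$ and equals $1$ outside $D_3(p)$. Then $\sigma_p-e^{i\xi_{pq}}\sigma_q$ and $\alpha_p-\alpha_q-\nabla\xi_{pq}$ are bounded by $C$ and vanish outside $D_3(p)$.

Divide each segment $[p_i,q_i]$ into $\lceil|p_i-q_i|\rceil$ equal pieces, and let $\xi'$ be the sum of the functions attached to all the pieces. The corresponding discs have bounded overlap. So the two differences in \eqref{eq:move} are bounded by $C$ and vanish outside the $3$-neighborhood of the segments. By Step 1 this neighborhood has area at most $C_\tau(1+N)$.

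\fbox{\textit{Step 4.}} Let $u_1=e^{i(\xi-\xi')}u_0$ and $A_1=A_0+\nabla(\xi-\xi')$. Then
\[
A-A_1=(A'-A_0'-\nabla\xi)-(\alpha-\tilde\alpha-\nabla\xi').
\]
Outside $\Omega$ we have
\[
|u-u_1|=|\sigma u-\sigma u_1|\le|\phi|+|r-r_1|+|\sigma-e^{i\xi'}\tilde\sigma|,
\]
and inside $\Omega$ we have $|u-u_1|\le2$. By \eqref{eq:conn} and Steps 2 and 3,
\[
\|u-u_1\|^2+\|A-A_1\|^2\le C_\tau(1+N).
\]

It remains to improve the gauge. Solve $\vartheta-\Delta\vartheta=-\dv(A-A_1)$ with $\|\vartheta\|_{H^1}\le\|A-A_1\|$, and put $(u_2,A_2)=(e^{i\vartheta}u_1,A_1+\nabla\vartheta)$. The last bound persists for this pair. Also $\dv(A-A_2)=-\vartheta$ and $\curl(A-A_2)=B-B_0$. Hence $\|\nabla(A-A_2)\|^2\le C_\tau(1+N)$. In particular $(u_2,A_2)\in W^{1,2}_{loc}$, so it belongs to $\F_N$. Both pairs have energy at most $C(1+N)$, and \eqref{eq:cov} bounds the remaining term.
\end{proof}

\section{The estimates are optimal}\label{sec:sharp}

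For $N=0$ all minimizers have $|u_0|=1$. Take $A=0$ and $u=1-\frac12\min\{t,1\}\chi_{\max\{t,1\}}$ with $t>0$. Then $\delta$ and $\|1-|u|\|^2$ are both comparable to $t^2$, and $\delta$ takes every positive value. This proves the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:conn}(ii) for $N=0$.

\subsection{Dilations of the radial vortex}
Let $N\ge1$ and $R=2\sqrt N$. Let $(U_N,\mathcal A_N)$ be the minimizer with $P=z^N$. By uniqueness, $\rho=|U_N|^2$ is a function of $t=|x|$. The vortex equations give $\Delta\log\rho=\rho-1$ away from $0$, so
\[
2\pi t(\log\rho)'=4\pi N-\int_{D_t}(1-\rho).
\]
By \eqref{eq:area}, $\rho$ is nondecreasing. For $t\le R$ we also get $(\log\rho)'\ge(R^2-t^2)/(2t)\ge R-t$, hence $\rho(t)\le e^{-(R-t)^2/2}$. Since $|D_R|=4\pi N$, it follows that
\[
\int_{\R^2\setminus D_R}(1-\rho)=\int_{D_R}\rho\le8R .
\]
By monotonicity, $6\pi R\,(1-\rho(R+3))\le8R$. In summary,
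\begin{equation}\label{eq:bag}
1-\rho\ge c\ \text{ on }D_{R/2},\qquad\rho>\tfrac12\ \text{ outside }D_{R+3},\qquad\int_{D_{R+4}}\rho\le CR,\qquad\int_{D_{R/2}}\rho\le C .
\end{equation}

For $\lambda>0$ let $u(x)=U_N(\lambda x)$ and $A(x)=\lambda\mathcal A_N(\lambda x)$. This pair has degree $N$, with $\db_Au=0$ and $B=\frac12\lambda^2(1-|u|^2)$. Therefore
\begin{equation}\label{eq:dl}
\delta=\frac{(1-\lambda^2)^2}{4\lambda^2}\int(1-\rho)^2,\qquad cN\le\int(1-\rho)^2\le4\pi N .
\end{equation}
So $\delta$ takes every positive value on each of the ranges $\lambda<1$ and $\lambda>1$. Fix any $(u_0,A_0)\in\F_N$ and let $\mathsf e=\||u|-|u_0|\|$. We have
\begin{equation}\label{eq:BB}
2(B_0-B)=(1-\lambda^2)(1-|u|^2)+|u|^2-|u_0|^2 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\lambda<1$. Let $\Psi(t)=\log t$ for $t\ge\frac12$, continued as a $C^1$ affine function for $t\le\frac12$. It is $2$-Lipschitz. The equation $\db_Au=0$ gives $\Delta\log|u|=-B$ away from the zeros, and $\Delta|u|^2=2|\nabla_Au|^2-2B|u|^2$. Hence
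\[
\mu:=B+\tfrac12\Delta\Psi(|u|^2)=\big((1-2|u|^2)B+2|\nabla_Au|^2\big)\one_{\{|u|^2<1/2\}}\ge0 .
\]
As $\Psi(|u|^2)\in L^2$, \eqref{eq:flux} shows that $\int\mu=2\pi N$. The same holds for the function $\mu_0$ built from $(u_0,A_0)$.

Take a cutoff $0\le\chi\le1$ equal to $1$ on $D_{(R+3)/\lambda}$ and supported in $D_{(R+4)/\lambda}$, with $\|\Delta\chi\|^2\le CR$. By \eqref{eq:bag}, $\int\chi\mu=2\pi N\ge\int\chi\mu_0$. So
\[
\int\chi(B_0-B)\le\tfrac12\int\big(\Psi(|u|^2)-\Psi(|u_0|^2)\big)\Delta\chi\le C\sqrt R\,\mathsf e .
\]
Moreover $\int\chi(|u_0|^2-|u|^2)\le2\|\chi u\|\mathsf e+\mathsf e^2$, and $\|\chi u\|^2\le CR/\lambda^2$. Integrating \eqref{eq:BB} against $\chi$ and using \eqref{eq:bag}, we obtain
\[
c\,\frac{(1-\lambda^2)N}{\lambda^2}\le C\,\frac{N^{1/4}}{\lambda}\,\mathsf e+\mathsf e^2 .
\]
With \eqref{eq:dl} this gives
\[
\mathsf e^2\ge c\min\Big\{\frac{(1-\lambda^2)^2N^{3/2}}{\lambda^2},\ \frac{(1-\lambda^2)N}{\lambda^2}\Big\}\ge c\min\big\{\sqrt N\delta,\ \delta+\sqrt{N\delta}\big\}\ge c\,\Theta_N(\delta).\qedhere
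\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}(ii)]
By \eqref{eq:dl}, each $\delta\in(0,4\pi)$ is attained with $1<\lambda\le C$. Integrate \eqref{eq:BB} against $g=(1-2\lambda|x|/R)_+$. We have $\|\nabla g\|=\sqrt\pi$, and $\|gu\|\le C$ by \eqref{eq:bag}. Since $|u|^2-|u_0|^2\le2|u|\,||u|-|u_0||$,
\[
c\sqrt{N\delta}\le(\lambda^2-1)\int g(1-|u|^2)\le2\int g(B-B_0)+2\|gu\|\mathsf e\le C\big(\|A-A_0\|+\|u-u_0\|\big).\qedhere
\]
\end{proof}

\subsection{The threshold $4\pi$ is optimal}
\begin{proof}[Proof of Theorem~\ref{thm:conn}(iii)]
Let $N\ge0$. Let $(u_+,A_+)=(U_{N+1},\mathcal A_{N+1})$, and let $(u_-,A_-)$ be the translate of $(U_1,\mathcal A_1)$ to a point $p$. The pair $u=u_+\bar u_-$, $A=A_+-A_-$ has degree $N$. Both factors solve the vortex equations, so
\begin{gather*}
|\nabla_Au|^2=\tfrac12\big(|\de_Au|^2+|\db_Au|^2\big)=|u_-|^2|\nabla_{A_+}u_+|^2+|u_+|^2|\nabla_{A_-}u_-|^2,\\
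B^2+\tfrac14(1-|u|^2)^2\le(B_+-B_-)^2+(B_++B_-)^2=2B_+^2+2B_-^2 .
\end{gather*}
As $|u_\pm|<1$, we get $E(u,A)<2\pi(N+2)$, that is, $\delta<4\pi$.

Let $0\le g\le1$ be the logarithmic cutoff equal to $1$ on $D_{\sqrt{|p|}}(p)$ and to $0$ outside $D_{|p|/2}(p)$. Then $\|\nabla g\|\to0$ as $|p|\to\infty$. Every minimizer has $B_0\ge0$, so
\[
\|\nabla g\|\,\|A-A_0\|\ge\int g(B_0-B)\ge\int gB_--\int gB_+ .
\]
The right side does not depend on the minimizer and tends to $2\pi$.
\end{proof}

\subsection{Two estimates that fail}\label{sec:open}
The open problem in \cite{Hal} contains two questions. The first concerns pairs with $|u|$ comparable to $|u_0|$ and with the same zeros. For these, \cite[Theorem 1.2]{Hal} bounds $\int|u_0|^{2+2\epsilon}|\nabla\log(|u|/|u_0|)|^2$ by a multiple of $\epsilon^{-2}\delta$, and the question is whether stability fails at $\epsilon=0$. It does.

Fix $0\ne\varphi\in C_c^\infty((-2,-1);\R)$. For large $L$ put
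\[
\zeta=e^{-3L}z^{-1}\varphi(L^{-1}\log|z|),\qquad(u,A)=(e^\zeta U_1,\mathcal A_1).
\]
Then $|\zeta|\le Ce^{-L}$, so $|u|/|U_1|\to1$ uniformly. We have $\db_Au=u\,\db\zeta$ and $f=\frac12|U_1|^2(e^{2\re\zeta}-1)$, and $|U_1|$ is comparable to $|z|$ on $D_1$. Hence $\delta\le Ce^{-6L}/L$. On the other hand, the angular derivative of $\re\zeta=\log(|u|/|U_1|)$ alone gives $\int|U_1|^2|\nabla\re\zeta|^2\ge ce^{-6L}L$. Here the constants depend only on $\varphi$.

The second question is whether $\inf_{\F_N}\|\nabla(u-u_0)\|^2/\delta$ can be unbounded as $\delta\to0$, with the ordinary gradient. By \cite{Zhao} this cannot happen under a uniform $L^p$ bound on $A$, $2<p<\infty$. Without such a bound it can, purely because of the gauge.

Modifying a minimizer far from its zeros, we obtain pairs of degree $N$ with arbitrarily small $\delta$ and with $|u|=1+t>1$ on some square $Q$. For any $k>0$ choose the gauge so that $u=(1+t)e^{ikx_1}$ on $Q$. Fix $0\le\chi\in C_c^\infty(\operatorname{int}Q)$ with $\int\chi=1$. Every minimizer has $|u_0|\le1$, so an integration by parts gives
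\[
\|\chi\|\,\|\nabla(u-u_0)\|\ge\Big|\int\chi e^{-ikx_1}\de_1(u-u_0)\Big|\ge kt-\|\nabla\chi\|_{L^1}.
\]
This tends to infinity with $k$, while $\delta$ does not change. Thus the covariant derivatives in Theorems~\ref{thm:main} and~\ref{thm:conn} cannot be replaced by ordinary ones.

\end{document}
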